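\documentclass[11pt, a4paper, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dx}{\,\mathrm{d}x}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[A short proof of extrapolation]{A short proof of extrapolation in quasi-Banach function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of Nieraeth's limited range, off-diagonal extrapolation theorem in quasi-Banach function spaces. It yields the same constants and covers both endpoints and general bases of sets. Lozanovskii's theorem and the theory of products of function spaces are replaced by the choice of one function that is maximal for the pointwise order. We also derive the bounds in weighted Lorentz, variable Lebesgue, and Morrey spaces, the last without block spaces, and we remove a sign restriction on the exponents.
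\end{abstract}

\maketitle

\section{Introduction}

Rubio de Francia's extrapolation theorem \cite{Ru82} says that an estimate in $L^p_w(\R^d)$ which holds for one exponent $p$ and all Muckenhoupt weights carries over to every exponent in $(1,\infty)$. The modern proof \cite{CMP11} uses the target space only through duality and through bounds for the Hardy--Littlewood maximal operator $M$. It therefore applies to any Banach function space $X$ such that $M$ is bounded on $X$ and on its K\"othe dual $X'$, see \cite[Theorem~10.1]{Cr17}.

Nieraeth \cite{Ni23} found the form that this principle takes for off-diagonal estimates in a limited range of exponents. To state it, fix $\alpha\in\R$, $r_1,r_2\in(0,\infty)$, $p_1,p_2,s_1\in(0,\infty]$, and $\frac1{s_2}\in\R$ with $r_1<s_1$, $p_1\in[r_1,s_1]$, and
\[
\frac1{r_2}-\frac1{r_1}=\frac1{p_2}-\frac1{p_1}=\frac1{s_2}-\frac1{s_1}=\alpha.
\]
The numbers
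\[
\beta:=\frac1{r_j}-\frac1{p_j}\geq0,\qquad
\delta:=\frac1{p_j}-\frac1{s_j}\geq0,\qquad
\gamma:=\beta+\delta=\frac1{r_j}-\frac1{s_j}>0
\]
do not depend on $j\in\{1,2\}$. Let $\mathcal E$ be a basis of sets in a $\sigma$-finite measure space $\Omega$, for instance the cubes in $\R^d$, and let $M$ be its maximal operator. For a weight $w$ and $\xi,\zeta\geq0$ we put
\[
[w]_{\xi,\zeta}:=\sup_{E\in\mathcal E}\langle w\rangle_{\frac1\xi,E}\langle w^{-1}\rangle_{\frac1\zeta,E},
\qquad \langle f\rangle_{p,E}:=|E|^{-\frac1p}\|f\ind_E\|_{L^p}.
\]
Thus $[w]_{\delta,\beta}$ is the characteristic $[w]_{\vec p,(\vec r,\vec s)}$ of \cite{Ni23}. The hypotheses on a space $X$ are expressed through the rescaled space
\[
X_{r,s}:=\Big[\big[(X^r)'\big]^{(\frac sr)'}\Big]'.
\]

The following is the main theorem of \cite{Ni23}, Theorem~A there. The remaining definitions are recalled in Sections~\ref{sec:prelim} and~\ref{sec:examples}.

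\begin{TheoremLetter}\label{thm:A}
Let $\phi:[0,\infty)\to[0,\infty)$ be increasing, and let $T:\bigcup_{[w]_{\delta,\beta}<\infty}L^{p_1}_w\to L^0$ be any map such that
\begin{equation}\label{eq:hyp}
\|Tf\|_{L^{p_2}_w}\leq\phi([w]_{\delta,\beta})\|f\|_{L^{p_1}_w}
\qquad\text{whenever }[w]_{\delta,\beta}<\infty\text{ and }f\in L^{p_1}_w.
\end{equation}
Let $X$ be an $r_1$-convex, $s_1$-concave and $Y$ an $r_2$-convex, $s_2$-concave quasi-Banach function space, and suppose that $Z:=X_{r_1,s_1}=Y_{r_2,s_2}$ with equal norms. Assume that $M$ is bounded on $Z$ if $p_1\neq r_1$, and on $Z'$ if $p_1\neq s_1$. Then $T$ is defined on all of $X$, and
\begin{equation}\label{eq:concl}
\|Tf\|_Y\leq2^\gamma\phi(K)\|f\|_X,\qquad
K:=2^\gamma\|M\|_{Z\to Z}^{\beta}\|M\|_{Z'\to Z'}^{\delta}.
\end{equation}

For the basis of cubes in $\R^d$, \eqref{eq:hyp} implies the following bounds. In each of them $v$ is a weight, all exponents lie in $(0,\infty]$, and $\frac1{t_2}-\frac1{t_1}=\frac1{q_2}-\frac1{q_1}=\alpha$.
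\begin{itemize}
\item Lorentz spaces: If $t_1,q_1\in(r_1,s_1)$ and $[v]_{\frac1{t_1}-\frac1{s_1},\frac1{r_1}-\frac1{t_1}}<\infty$, then
\[
\big\|(Tf)v^{1-\frac{t_1}{t_2}}\big\|_{L^{t_2,q_2}(v^{t_1}\mathrm dx)}\lesssim\|f\|_{L^{t_1,q_1}(v^{t_1}\mathrm dx)}.
\]
As usual, $t_2=\infty$ is only considered together with $q_2=\infty$.
\item Variable Lebesgue spaces: If $t_1(\cdot)\in LH_0\cap LH_\infty$, $r_1<\essinf t_1\leq\esssup t_1<s_1$, and
\[
\sup_Q|Q|^{-\gamma}\|v\ind_Q\|_{L^{(\frac1{t_1(\cdot)}-\frac1{s_1})^{-1}}}
\|v^{-1}\ind_Q\|_{L^{(\frac1{r_1}-\frac1{t_1(\cdot)})^{-1}}}<\infty,
\]
then $T:L^{t_1(\cdot)}_v\to L^{t_2(\cdot)}_v$ is bounded.
\item Morrey spaces: If $r_1<t_1\leq q_1<s_1$, $q_2<\infty$, and $[v]_{\frac1{q_1}-\frac1{s_1},\frac1{r_1}-\frac1{t_1}}<\infty$, then $T:\mathcal L^{t_1,q_1}_v\to\mathcal L^{t_2,q_2}_v$ is bounded.
\end{itemize}
\end{TheoremLetter}

In \cite{Ni23} the three examples are stated for $p_1\in(r_1,s_1)$, and the last one for $\alpha=0$ and $s_1=\infty$. The extra generality costs nothing here.

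Our proof of \eqref{eq:concl} consists of two inequalities. Let $h$ and $g$ run over the weights in the unit balls of $Z$ and $Z'$ respectively. Then
\begin{align}
\|(Tf)g^\gamma\|_{L^{r_2}}&\leq2^\gamma\phi(K)\|fh^{-\gamma}\|_{L^{s_1}},\label{eq:one}\\
\inf_h\|fh^{-\gamma}\|_{L^{s_1}}&\leq\sup_g\|fg^\gamma\|_{L^{r_1}}.\label{eq:two}
\end{align}
The supremum over $g$ of the left-hand side of \eqref{eq:one} is $\|Tf\|_Y$, and the right-hand side of \eqref{eq:two} is $\|f\|_X$. Inequality \eqref{eq:one} is the classical part of the argument. It comes from the Rubio de Francia algorithm, with the same weight as in \cite{CMP11,Ni23}.

\bigskip

The difficulty lies in \eqref{eq:two}. In \cite{Ni23} this step is the identity $X=Z^\gamma\cdot L^{s_1}$, which is deduced from two theorems of Schep \cite[Theorems~2.4 and~2.9]{Sc10}. These rest in turn on Lozanovskii's factorization theorem \cite{Lo69}, a cancellation theorem for products of function spaces, and Koml\'os' theorem. We use none of this. We take a function $u$ that is maximal for the pointwise order in a set of the form
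\[
\Big\{u\geq0:\int_\Omega|f|^{r_1}u^a\dx-a\|u\|_{Z'}\geq c\Big\},\qquad a=r_1\gamma.
\]
It exists by the Fatou property, and its maximality says that $h=|f|^{r_1}u^{a-1}$ lies in the unit ball of $Z$.

The statement \eqref{eq:two} is not new: it belongs to the factorization theory of Lozanovskii, Maurey \cite{Ma74}, and Reisner \cite{Re81}. The idea of obtaining a factor by perturbing an extremal function is also known, from Gillespie \cite{Gi81} and Pisier \cite{Pi86}. The closest elementary treatment we know of is that of Carbery, H\"anninen, and Valdimarsson \cite{CHV21}, who prove a more general multilinear result. They perturb a maximizer of a finite-dimensional problem and then pass to the limit by weak compactness. Our observation is that only upward perturbations are needed, so that a maximal element can replace a maximizer. This removes the finite-dimensional reduction and all compactness. We have not found this argument in the literature, although exhaustion itself is an old device, familiar from Nikishin's theorem and from the ordering principle of Br\'ezis and Browder \cite{BB76}.

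For Morrey spaces, the proof in \cite{Ni23} identifies the K\"othe dual as a block space, proves a weighted bound for $M$ on it, and takes the bound for $M$ on the Morrey space from the extrapolation theorem of \cite{DR20}. We only use the Lebesgue case of \eqref{eq:concl}, with a weight that decays away from a given cube. This device goes back to Chiarenza and Frasca \cite{CF87}, and embeddings into weighted Lebesgue spaces were used for extrapolation to Morrey spaces by Duoandikoetxea and Rosenthal \cite{DR18,DR20}.

Among later works, Sauer \cite{Sa25} decouples the exponents of the weight class from those of the spaces in the Lebesgue scale. Cao \cite{Ca26} proves multilinear extrapolation in Banach function spaces over $\R^d$ without convexity or concavity assumptions, on the diagonal and with a dimensional constant. Neither result contains Theorem~\ref{thm:A}.

\bigskip

The paper has the following structure:
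\begin{itemize}
\item Section~\ref{sec:prelim} recalls the definitions.
\item Section~\ref{sec:abstract} proves \eqref{eq:concl}. Apart from integration theory, its only input is textbook K\"othe duality.
\item Section~\ref{sec:examples} treats the three examples.
\item Section~\ref{sec:further}, which is not needed for Theorem~\ref{thm:A}, covers the two-weight theorem of \cite{Ni23} and the case $\frac1{s_1}<0$ left open in \cite[Remark~5.5]{Ni23}.
\end{itemize}

\subsection*{Notation}
The space of a.e.\ finite measurable functions is $L^0$. A \emph{weight} is an a.e.\ strictly positive element of $L^0$, and $\|f\|_{L^p_w}:=\|fw\|_{L^p}$. We put $\frac1{p'}:=1-\frac1p$ and $\frac10:=\infty$, and a factor with exponent $0$ is read as $1$. Constants implicit in $\lesssim$ and $\eqsim$ do not depend on the function being estimated or on the cube $Q$.

\section{Preliminaries}\label{sec:prelim}

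Throughout, $(\Omega,|\cdot|)$ is a $\sigma$-finite measure space of positive measure. By a \emph{basis of sets} we mean any cover $\mathcal E$ of $\Omega$ by sets of finite positive measure for which
\[
Mf:=\sup_{E\in\mathcal E}\langle f\rangle_{1,E}\ind_E
\]
is measurable whenever $f$ is. This includes the bases of \cite{Ni23}.

\subsection{Quasi-Banach function spaces}
A quasi-normed space $X\subseteq L^0$, with $\|f\|_X:=\infty$ for $f\notin X$, is a \emph{quasi-Banach function space} if it has three properties: $|f|\leq|g|$ implies $\|f\|_X\leq\|g\|_X$ (ideal property); $0\leq f_n\uparrow f$ implies $\|f_n\|_X\uparrow\|f\|_X$ (Fatou property); and each set of positive measure has a subset $F$ of positive measure with $\ind_F\in X$ (saturation). It is a \emph{Banach function space} if its quasi-norm is a norm.

The K\"othe dual of a Banach function space $Z$ is defined by $\|g\|_{Z'}:=\sup_{\|h\|_Z\leq1}\|hg\|_{L^1}$. We use the following classical facts \cite[Chapter~15]{Za67}: $Z$ contains a weight, $Z'$ is a Banach function space, and $Z''=Z$ with equal norms (the Lorentz--Luxemburg theorem).

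We write $B(Z)$ for the set of weights of norm at most $1$ in $Z$. If $h\geq0$, $\|h\|_Z\leq1$, $\rho\in B(Z)$, and $\varepsilon\in(0,1)$, then
\begin{equation}\label{eq:positive}
(1-\varepsilon)h\leq(1-\varepsilon)h+\varepsilon\rho\in B(Z).
\end{equation}
Hence, with $Z$ and $\gamma>0$ fixed, the quantity
\[
N_r(f):=\sup_{g\in B(Z')}\|fg^\gamma\|_{L^r},\qquad r\in(0,\infty),
\]
is unchanged if we allow all $g\geq0$ with $\|g\|_{Z'}\leq1$. For the same reason, $\|h\|_Z=\sup_{g\in B(Z')}\|hg\|_{L^1}$.

\subsection{The rescaled space}
For $r,s\in(0,\infty)$, the space $X$ is \emph{$r$-convex}, respectively \emph{$s$-concave}, if for all $f_1,f_2\in X$
\[
\big\|(|f_1|^r+|f_2|^r)^{\frac1r}\big\|_X^r\leq\|f_1\|_X^r+\|f_2\|_X^r,
\quad\text{resp.}\quad
\|f_1\|_X^s+\|f_2\|_X^s\leq\big\|(|f_1|^s+|f_2|^s)^{\frac1s}\big\|_X^s.
\]
When $\frac1s\leq0$, $s$-concavity imposes no condition. The space $X^r$ is given by $\|f\|_{X^r}:=\||f|^{\frac1r}\|_X^r$, so it is a Banach function space when $X$ is $r$-convex. The next proposition unwinds the definition of $X_{r,s}$. Its proof is the usual duality between concavity and convexity.

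\begin{proposition}\label{prop:norm}
Let $\gamma=\frac1r-\frac1s>0$ and let $X$ be an $r$-convex and $s$-concave quasi-Banach function space. Then $Z:=X_{r,s}$ is a Banach function space, and $\|f\|_X=N_r(f)$ for all $f\in L^0$.
\end{proposition}

\begin{proof}
Put $a:=r\gamma=1-\frac rs$. By definition $Z=U'$, where
\[
\|u\|_U:=\big\||u|^a\big\|_{(X^r)'}^{\frac1a}=\sup_{\|f\|_X\leq1}\Big(\int_\Omega|f|^r|u|^a\dx\Big)^{\frac1a}.
\]
If $a\geq1$, this is a norm by Minkowski's inequality. If $a<1$, let $u_1,u_2\geq0$, $\|f\|_X\leq1$, and $f_i:=|f|\big(\frac{u_i}{u_1+u_2}\big)^{1/s}$, with $\frac00:=0$. Then $\|f_1\|_X^s+\|f_2\|_X^s\leq1$, so H\"older's inequality gives
\[
\int_\Omega|f|^r(u_1+u_2)^a\dx=\sum_{i=1}^2\int_\Omega f_i^ru_i^a\dx
\leq\sum_{i=1}^2\|f_i\|_X^r\|u_i\|_U^a\leq(\|u_1\|_U+\|u_2\|_U)^a.
\]
Thus $U$ is a Banach function space in either case. Hence so is $Z$, and $Z'=U$. Finally, $N_r(f)^r=\||f|^r\|_{(X^r)''}=\|f\|_X^r$.
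\end{proof}

\section{Abstract extrapolation}\label{sec:abstract}

In the situation of Theorem~\ref{thm:A}, Proposition~\ref{prop:norm} gives $\|\cdot\|_X=N_{r_1}$ and $\|\cdot\|_Y=N_{r_2}$. The first part of Theorem~\ref{thm:A} is therefore contained in the following result.

\begin{theorem}\label{thm:abstract}
Let $T$ satisfy \eqref{eq:hyp}. Let $Z$ be a Banach function space such that $M$ is bounded on $Z$ if $\beta>0$, and on $Z'$ if $\delta>0$. If $N_{r_1}(f)<\infty$, then $Tf$ is defined and, with $K$ as in \eqref{eq:concl},
\[
N_{r_2}(Tf)\leq2^\gamma\phi(K)N_{r_1}(f).
\]
\end{theorem}

We first prove \eqref{eq:two}.

\begin{lemma}\label{lem:key}
Let $Z$ be a Banach function space, $0<r<s\leq\infty$, and $\gamma=\frac1r-\frac1s$. Then for all $f\in L^0$ we have
\[
\inf_{h\in B(Z)}\|fh^{-\gamma}\|_{L^s}\leq N_r(f).
\]
\end{lemma}

\begin{proof}
We may assume that $N_r(f)=1$. Put $a:=r\gamma=1-\frac rs$, so that
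\begin{equation}\label{eq:Phi}
\Phi(u):=\int_\Omega|f|^ru^a\dx\leq\|u\|_{Z'}^a\qquad\text{for }0\leq u\in Z'.
\end{equation}
By \eqref{eq:positive}, it suffices to write $|f|=h^\gamma k$ with $h,k\geq0$, $\|h\|_Z\leq1$, and $\|k\|_{L^s}\leq\kappa^{a/s}$, where $\kappa>1$ is arbitrary. If $s=\infty$, take $h=|f|^r$ and $k=1$.

Now let $s<\infty$, so that $0<a<1$. The function $t\mapsto t^a-at$ is strictly decreasing on $[1,\infty)$, and hence $c:=\kappa^a-a\kappa<1-a$. Consider
\[
\mathcal S:=\big\{0\leq u\in Z':\Phi(u)-a\|u\|_{Z'}\geq c\big\}.
\]
This set is non-empty, because $\sup_{B(Z')}\Phi=1>a+c$. By \eqref{eq:Phi}, each $u\in\mathcal S$ satisfies $\|u\|_{Z'}^a-a\|u\|_{Z'}\geq c$, and hence $\|u\|_{Z'}\leq\kappa$. By the Fatou property, $\mathcal S$ contains the limit of each of its increasing sequences.

It follows that $\mathcal S$ has a maximal element for the a.e.\ order. Indeed, fix $\rho\in B(Z)$ and choose $u_1\leq u_2\leq\cdots$ in $\mathcal S$ with
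\[
\int_\Omega u_{n+1}\rho\dx\geq\sup\Big\{\int_\Omega v\rho\dx:u_n\leq v\in\mathcal S\Big\}-\frac1n,
\]
noting that these suprema are at most $\kappa$. Then $u:=\lim u_n\in\mathcal S$. If $u\leq v\in\mathcal S$, then $\int_\Omega(v-u)\rho\dx\leq\frac1n$ for all $n$, so $v=u$.

Let $g\in B(Z')$ and $\lambda>0$. By maximality $u+\lambda g\notin\mathcal S$, so
\[
\Phi(u+\lambda g)<c+a\|u+\lambda g\|_{Z'}\leq c+a\|u\|_{Z'}+a\lambda\leq\Phi(u)+a\lambda.
\]
Subtract $\Phi(u)$, divide by $a\lambda$, and let $\lambda\downarrow0$. Fatou's lemma yields
\[
\int_\Omega hg\dx\leq1,\qquad h:=|f|^ru^{a-1},
\]
where $0^{a-1}=\infty$ and $0\cdot\infty=0$. In particular $h$ is finite a.e., so $u>0$ a.e.\ on $\{f\neq0\}$. As $g$ was arbitrary, $\|h\|_Z\leq1$. Finally, put $k:=(|f|^ru^a)^{1/s}$. Then $\|k\|_{L^s}^s=\Phi(u)\leq\kappa^a$, and $h^\gamma k=|f|$ because $r\gamma+\frac rs=1$ and $(a-1)\gamma+\frac as=0$.
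\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Let $g\in B(Z')$, and let $h\in B(Z)$ satisfy $\|fh^{-\gamma}\|_{L^{s_1}}<\infty$. Such an $h$ exists by Lemma~\ref{lem:key}. Write $C_1:=\|M\|_{Z\to Z}$, $C_2:=\|M\|_{Z'\to Z'}$, and
\[
H:=\sum_{n=0}^\infty\frac{M^nh}{(2C_1)^n},\qquad
G:=\sum_{n=0}^\infty\frac{M^ng}{(2C_2)^n},\qquad
w:=H^{-\beta}G^\delta,
\]
except that we take $H:=h$ if $\beta=0$, and $G:=g$ if $\delta=0$. Then $h\leq H$, $g\leq G$, $\|H\|_Z\leq2$, and $\|G\|_{Z'}\leq2$. In particular, $w$ is a weight. Moreover, $MH\leq2C_1H$ if $\beta>0$, and $MG\leq2C_2G$ if $\delta>0$. Thus, for $E\in\mathcal E$,
\[
\langle w\rangle_{\frac1\delta,E}\leq(2C_1)^\beta\langle H\rangle_{1,E}^{-\beta}\langle G\rangle_{1,E}^{\delta},\qquad
\langle w^{-1}\rangle_{\frac1\beta,E}\leq(2C_2)^\delta\langle G\rangle_{1,E}^{-\delta}\langle H\rangle_{1,E}^{\beta},
\]
and so $[w]_{\delta,\beta}\leq K$. From $h\leq H$ and $g\leq G$ we get
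\begin{equation}\label{eq:pointwise}
w\leq h^{-\gamma}(hG)^\delta,\qquad g^\gamma\leq w\,(Hg)^\beta,
\end{equation}
and both $hG$ and $Hg$ have integral at most $2$. H\"older's inequality with $\frac1{p_1}=\frac1{s_1}+\delta$ now gives
\[
\|fw\|_{L^{p_1}}\leq2^\delta\|fh^{-\gamma}\|_{L^{s_1}}<\infty,
\]
so $Tf$ is defined. H\"older's inequality with $\frac1{r_2}=\frac1{p_2}+\beta$, followed by \eqref{eq:hyp}, gives
\begin{equation}\label{eq:output}
\|(Tf)g^\gamma\|_{L^{r_2}}\leq2^\beta\|(Tf)w\|_{L^{p_2}}\leq2^\beta\phi(K)\|fw\|_{L^{p_1}}.
\end{equation}
Together these prove \eqref{eq:one}. Take the supremum over $g$ and the infimum over $h$, and apply Lemma~\ref{lem:key}.
\end{proof}

\section{Examples of quasi-Banach function spaces}\label{sec:examples}

We now finish the proof of Theorem~\ref{thm:A}, so $\mathcal E$ is the basis of cubes in $\R^d$. We apply Theorem~\ref{thm:abstract} directly, so no convexity or concavity has to be checked. Note that
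\begin{equation}\label{eq:scaling}
[v^{-1}]_{\zeta,\xi}=[v]_{\xi,\zeta},\qquad[v^\lambda]_{\lambda\xi,\lambda\zeta}=[v]_{\xi,\zeta}^\lambda\quad(\lambda>0).
\end{equation}
We use two standard facts about Muckenhoupt weights \cite[Chapter~7]{Gr14}.
\begin{itemize}
\item[(W1)] For $b\in(1,\infty)$ we have $\|M\|_{L^b_w\to L^b_w}\leq C_{d,b}[w]_{1/b,1/b'}^{b'}$.
\item[(W2)] For each weight $v$, the set of $(\xi,\zeta)\in(0,\infty)^2$ with $[v]_{\xi,\zeta}<\infty$ is open. This is the reverse H\"older inequality for $v^{1/\xi}\in A_{1+\zeta/\xi}$ and $v^{-1/\zeta}\in A_{1+\xi/\zeta}$.
\end{itemize}
Given $t_1\in(r_1,s_1)$, we define $\bar t\in(1,\infty)$ by
\begin{equation}\label{eq:bar}
\frac\gamma{\bar t}=\frac1{t_1}-\frac1{s_1},\qquad\text{so that}\qquad
\frac\gamma{\bar t'}=\frac1{r_j}-\frac1{t_j},\quad\frac{\bar t'}{\gamma r_j}=\Big(\frac{t_j}{r_j}\Big)'\quad(j=1,2).
\end{equation}
We define $\bar q$ from $q_1$ in the same way.

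\subsection{Lorentz spaces}
Put $\omega:=v^{t_1}$ and $\mathrm d\mu:=\omega\dx$. We use the following facts from \cite[Section~IV.4]{BS88}. If $1<b<\infty$ and $1\leq q\leq\infty$, or if $b=q=1$, then up to equivalent norms $L^{b,q}(\mu)$ is a Banach function space whose K\"othe dual with respect to $\mu$ is $L^{b',q'}(\mu)$. Moreover, by the Marcinkiewicz theorem, a sublinear operator that is bounded on $L^{b_0}(\mu)$ and $L^{b_1}(\mu)$, where $1<b_0<b<b_1<\infty$, is bounded on $L^{b,q}(\mu)$.

Since $1+\frac1{\gamma s_1}=\frac1{\gamma r_1}$, there is thus a Banach function space $Z$ over $(\R^d,\mathrm dx)$ with
\[
\|h\|_Z\eqsim\big\|h\omega^{\frac1{\gamma s_1}}\big\|_{L^{\bar t,\bar q}(\mu)},\qquad
\|g\|_{Z'}\eqsim\big\|g\omega^{-\frac1{\gamma r_1}}\big\|_{L^{\bar t',\bar q'}(\mu)}.
\]
We have
\[
\|fg^\gamma\|_{L^{r_j}}^{r_j}=\int_{\R^d}\big|f\omega^{\frac1{r_1}-\frac1{r_j}}\big|^{r_j}\big(g\omega^{-\frac1{\gamma r_1}}\big)^{\gamma r_j}\,\mathrm d\mu,
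\]
so \eqref{eq:bar} and duality give $N_{r_j}(f)\eqsim\|f\omega^{\frac1{r_1}-\frac1{r_j}}\|_{L^{t_j,q_j}(\mu)}$. As $\omega^{-\alpha}=v^{1-t_1/t_2}$, these are the two quasi-norms in Theorem~\ref{thm:A}.

It remains to bound $M$ on $Z$ and $Z'$. By (W1), the operator $h\mapsto\omega^cM(\omega^{-c}h)$ is bounded on $L^b(\mu)$ if
\[
\big[v^{t_1(c+\frac1b)}\big]_{\frac1b,\frac1{b'}}<\infty.
\]
For $(c,b)=(\frac1{\gamma s_1},\bar t)$ the weight here is $v^{1/\gamma}$, and for $(c,b)=(-\frac1{\gamma r_1},\bar t')$ it is $v^{-1/\gamma}$. By \eqref{eq:scaling}, in both cases the condition is our hypothesis on $v$. By \eqref{eq:scaling} and (W2), it persists when $b$ is changed slightly with $c$ fixed. The Marcinkiewicz theorem now bounds $M$ on $Z$ and $Z'$, and Theorem~\ref{thm:abstract} applies.\qed

\subsection{Variable Lebesgue spaces}
We write $\|f\|_{L^{b(\cdot)}_w}:=\|fw\|_{L^{b(\cdot)}}$, with the Luxemburg quasi-norm. The condition $b(\cdot)\in LH_0\cap LH_\infty$ means that, for some constants $C$ and $b_\infty$,
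\[
\Big|\frac1{b(x)}-\frac1{b(y)}\Big|\leq\frac C{-\log|x-y|}\quad\big(|x-y|<\tfrac12\big),\qquad
\Big|\frac1{b(x)}-\frac1{b_\infty}\Big|\leq\frac C{\log(e+|x|)}.
\]
For any $b:\R^d\to[1,\infty]$, the K\"othe dual of $L^{b(\cdot)}$ is $L^{b'(\cdot)}$ with equivalent norms \cite[Chapter~2]{CF13}. As in \cite{Ni23}, we use the maximal theorem \cite[Theorem~1.5]{CFN12}: if $b(\cdot)\in LH_0\cap LH_\infty$, $1<\essinf b\leq\esssup b<\infty$, and
\[
\sup_Q|Q|^{-1}\|w\ind_Q\|_{L^{b(\cdot)}}\|w^{-1}\ind_Q\|_{L^{b'(\cdot)}}<\infty,
\]
then $M$ is bounded on $L^{b(\cdot)}_w$.

Define $\bar t(\cdot)$ pointwise by \eqref{eq:bar}. The maximal theorem applies to $(b,w)=(\bar t,v^{1/\gamma})$ and to $(b,w)=(\bar t',v^{-1/\gamma})$. Indeed, $1/\bar t$ is an affine function of $1/t_1$ that stays away from $0$ and $1$, and the weight condition is our hypothesis raised to the power $1/\gamma$. So $M$ is bounded on $Z:=L^{\bar t(\cdot)}_{v^{1/\gamma}}$ and on $Z'$. Since
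\[
\|fg^\gamma\|_{L^{r_j}}^{r_j}=\int_{\R^d}|fv|^{r_j}(gv^{-1/\gamma})^{\gamma r_j}\dx,
\]
\eqref{eq:bar} and duality give $N_{r_j}(f)\eqsim\|f\|_{L^{t_j(\cdot)}_v}$, and Theorem~\ref{thm:abstract} applies.\qed

\subsection{Morrey spaces}
The number $\sigma:=\frac1{t_j}-\frac1{q_j}\geq0$ does not depend on $j$, and by definition
\[
\|f\|_{\mathcal L^{t_j,q_j}_v}=\sup_Q|Q|^{-\sigma}\|fv\ind_Q\|_{L^{t_j}}.
\]
Put $\xi:=\gamma/\bar t$ and $\zeta:=\gamma/\bar t'$. Our hypotheses say that $\sigma<\xi$ and $[v]_{\xi-\sigma,\zeta}<\infty$. By (W2) we can pick $\sigma<\tau<\eta<\xi$ with $[v]_{\xi-\eta,\zeta}<\infty$. For a cube $Q$ with center $c_Q$ and side length $\ell(Q)$, let
\[
m(x):=\Big(1+\frac{|x-c_Q|}{\ell(Q)}\Big)^{-d\tau},\qquad w:=vm.
\]
Since $\tau<\eta$, the function $(1+|x|)^{-d\tau/\eta}$ is an $A_1$ weight. After a translation and a dilation, this says that $[m]_{\eta,0}\lesssim1$. By H\"older's inequality,
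\[
[w]_{\xi,\zeta}\leq[v]_{\xi-\eta,\zeta}[m]_{\eta,0}\lesssim1.
\]
By \eqref{eq:scaling} and (W1), $M$ is therefore bounded on $Z:=L^{\bar t}_{w^{1/\gamma}}$ and on $Z'$, uniformly in $Q$. For this $Z$ we have $N_{r_j}(f)=\|fw\|_{L^{t_j}}$ by \eqref{eq:bar}. Splitting $\R^d$ into $Q$ and the sets $2^nQ\setminus2^{n-1}Q$, and using $\tau>\sigma$, we find
\[
\|fw\|_{L^{t_1}}\lesssim\Big(\sum_{n=0}^\infty\big(2^{-nd\tau}|2^nQ|^\sigma\big)^{t_1}\Big)^{\frac1{t_1}}\|f\|_{\mathcal L^{t_1,q_1}_v}\lesssim|Q|^\sigma\|f\|_{\mathcal L^{t_1,q_1}_v}.
\]
By Theorem~\ref{thm:abstract}, $Tf$ is defined for every $f\in\mathcal L^{t_1,q_1}_v$, and
\[
\|(Tf)v\ind_Q\|_{L^{t_2}}\lesssim\|(Tf)w\|_{L^{t_2}}\lesssim\|fw\|_{L^{t_1}}\lesssim|Q|^\sigma\|f\|_{\mathcal L^{t_1,q_1}_v}.
\]
This completes the proof of Theorem~\ref{thm:A}.\qed

\section{The two-weight setting and negative exponents}\label{sec:further}

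\subsection{Two weights}
The proof of Theorem~\ref{thm:abstract} handles one pair $(f,Tf)$ at a time, so it applies unchanged to the pairs $(Sf,Tf)$ of \cite[Theorem~5.1]{Ni23}. It also gives the two-weight part of that theorem. There the hypothesis is
\[
\|Tf\|_{L^{p_2}_{w_2}}\leq\phi([w_1,w_2])\|f\|_{L^{p_1}_{w_1}},\qquad
[w_1,w_2]:=\sup_{E\in\mathcal E}\langle w_2\rangle_{\frac1\delta,E}\langle w_1^{-1}\rangle_{\frac1\beta,E}<\infty,
\]
and $Z_1:=X_{r_1,s_1}$ may differ from $Z_2:=Y_{r_2,s_2}$. If $\beta>0$, one assumes that $C_1:=\|M\|_{Z_1\to Z_2}$ is finite and that there is a positive linear isometric isomorphism $L_1:Z_1\to Z_2$. If $\delta>0$, one assumes the same of $C_2:=\|M\|_{Z_2'\to Z_1'}$ and $L_2:Z_2'\to Z_1'$. The conclusion is \eqref{eq:concl} with $K=2^\gamma C_1^\beta C_2^\delta$.

To see this, let $h\in B(Z_1)$ and $g\in B(Z_2')$. Following \cite{Ni23}, put $h_0:=h$, $h_{n+1}:=|L_1^{-1}Mh_n|/(2C_1)$, and $H:=\sum_nh_n$. Then $h\leq H$ and $\|H\|_{Z_1}\leq2$. Positivity of $L_1$ gives $Mh_n\leq2C_1L_1h_{n+1}$, and hence $0<MH\leq2C_1L_1H$. Construct $G$ from $g$ and $L_2$ in the same way, and set
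\[
w_1:=H^{-\beta}(L_2G)^\delta,\qquad w_2:=(L_1H)^{-\beta}G^\delta.
\]
As before, $[w_1,w_2]\leq K$. The inequalities \eqref{eq:pointwise} become $w_1\leq h^{-\gamma}(hL_2G)^\delta$ and $g^\gamma\leq w_2(gL_1H)^\beta$, and the rest of the proof is the same.

\subsection{Negative exponents}
In the full range case $r_1=1$, $s_2=\infty$, an initial estimate with $p_2<p_1$ forces $\frac1{s_1}<0$. This is excluded in \cite{Ni23}, because the factorization $X=Z^\gamma\cdot L^{s_1}$ is then unavailable. The formula $h=|f|^{r_1}u^{a-1}$ still makes sense, however, and no maximality is needed.

\begin{proposition}
Theorem~\ref{thm:abstract}, and hence \eqref{eq:concl}, also holds when $\frac1{s_1}<0\leq\frac1{p_1}\leq\frac1{r_1}$.
\end{proposition}

\begin{proof}
Fix $g\in B(Z')$. Each $h\in B(Z)$ determines a weight $w=H^{-\beta}G^\delta$ as in Section~\ref{sec:abstract}, and \eqref{eq:output} holds whenever $f\in L^{p_1}_w$. So it suffices to show that $\inf_h\|fw\|_{L^{p_1}}\leq2^\delta N_{r_1}(f)$. For this we may assume that $N_{r_1}(f)=1$.

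Now $a:=r_1\gamma>1$. Put $u:=G/2\in B(Z')$ and $h_0:=|f|^{r_1}u^{a-1}$. With $\Phi$ as in \eqref{eq:Phi}, H\"older's inequality gives
\[
\int_\Omega h_0v\dx\leq\Phi(u)^{1-\frac1a}\Phi(v)^{\frac1a}\leq1\qquad\text{for all }v\in B(Z').
\]
Hence $\|h_0\|_Z\leq1$, and by \eqref{eq:positive} there is an $h\in B(Z)$ with $h\geq(1-\varepsilon)h_0$. Since $|f|=h_0^{1/r_1}u^{1/s_1}$, we obtain
\[
|f|w\leq(1-\varepsilon)^{-\beta}2^\delta(h_0u)^{\frac1{p_1}}.
\]
As $\int_\Omega h_0u\dx\leq1$, letting $\varepsilon\downarrow0$ proves the claim.
\end{proof}

\end{document}
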